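\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\C}{\mathcal{C}}

\title{Profinite detection of free products via finite modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaikin-Zapirain, Souza and Zalesski proved that a finitely generated LERF fundamental group of a graph of virtually free groups with virtually cyclic edge groups is a non-trivial free product whenever its profinite completion is a non-trivial free profinite product. We give a short proof of this theorem. Its main step is a piece of linear algebra over the field of two elements, and it requires neither surface subgroups nor completed group algebras.
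\end{abstract}

\maketitle

\section{Introduction}

The profinite completion of a free product of two groups is the free profinite product of their completions. It is natural to ask for a converse: if \(G\) is finitely generated and residually finite and \(\widehat{G}\) is a non-trivial free profinite product, must \(G\) be a non-trivial free product? The question is a relative of Remeslennikov's problem on the profinite rigidity of free groups. For virtually free groups it was answered positively by de Bessa, Porto and Zalesskii \cite{BPZ}, and Garrido and Jaikin-Zapirain \cite{GJ} showed that in these groups the completion also recognizes free factors. For graphs of free groups with cyclic edge groups, Wilton \cite{Wil18} in the hyperbolic case and Morales \cite{Mo} in the residually finite case showed that the completion recognizes freeness.

Write \(\C\) for the class of groups that act on a tree with virtually free vertex stabilizers and virtually cyclic edge stabilizers, that is, for the fundamental groups of graphs of such groups. Recall that a group is \emph{LERF} if each of its finitely generated subgroups is an intersection of subgroups of finite index. The purpose of this paper is to give a simple proof of the following theorem of Jaikin-Zapirain, Souza and Zalesski.

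\begin{teo}[{\cite[Thm. 1.1]{JSZ}}]\label{main}
Let \(G\in\C\) be finitely generated and LERF. If \(\widehat{G}=K\amalg L\) with \(K\) and \(L\) non-trivial, then \(G\) is a free product of two non-trivial subgroups.
\end{teo}

The proof in \cite{JSZ} treats the edge groups in two ways, according to whether or not they are conjugate into \(K\) or \(L\). Those that are not are handled with Wilton's theorem on surface subgroups \cite{Wil18}, together with cohomological goodness and bounds on the cohomological dimension of groups acting on profinite trees. The others are handled with a relative splitting theorem for virtually free groups, which rests on the flatness of completed group algebras. We replace both parts by a single statement, which has a direct proof.

\begin{teo}\label{vanishing}
Let \(H\) be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups, and assume that \(H\) is LERF and one-ended. Then every finite \(\mathbb{F}_2[H]\)-module \(A\) is a quotient of a finite \(\mathbb{F}_2[H]\)-module \(B\) such that the induced map \(\HH^1(H,B)\to \HH^1(H,A)\) is zero.
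\end{teo}

If \(B\) is allowed to be infinite, a free module will do, because \(H\) has one end. After dualizing, the vanishing is witnessed by a solution of finitely many linear equations in an infinite module. The key observation is that the unknown attached to an edge spans a finite module over the edge group. This lets us cut out a finite subspace containing the solution and complete the partial action on it to a finite module.

A free profinite product, on the other hand, carries a derivation that lifts along surjections of finite modules. Comparing the two facts shows that one-ended groups are conjugate into a factor, and leads to a more precise form of Theorem~\ref{main}.

\begin{teo}\label{precise}
Let \(G\in\C\) be finitely generated and LERF, and suppose that \(\widehat{G}\) is a closed subgroup of \(P=K\amalg L\). Then
\[G=G_1*\cdots*G_r*F\,,\]
where \(F\) is free and each \(G_i\) is conjugate in \(P\) to a subgroup of \(K\) or of \(L\).
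\end{teo}

Such a decomposition is obtained in \cite{JSZ} when \(P=\widehat{G}\) and when \(G\) is virtually free. We also recover the result of that paper on free factors.

\begin{cor}[{\cite[Thm. 1.4]{JSZ}}]\label{factors}
Let \(G\in\C\) be finitely generated and LERF. Let \(H\leq G\) be a finitely generated subgroup that has at most one end or is conjugate into a vertex group. If the closure \(\overline{H}\) is a free profinite factor of \(\widehat{G}\), then \(H\) is a free factor of \(G\).
\end{cor}

Several of our ideas have earlier sources. Completing partial linear maps to an action of a free group is the linear analogue of M.~Hall's theorem \cite{Ha} in the form given by Stallings \cite{St83}; a version of Hall's theorem for free group algebras is due to Rosenmann and Rosset \cite{RR}. Our treatment of the stable letters imitates the classical proof that graphs of finite groups have residually finite fundamental groups \cite[II.2.6]{Se}. The use of a derivation and of invariant vectors in permutation modules comes from \cite{GJ,JSZ}, and residual finiteness of modules is already important in \cite{GJ}. From \cite{JSZ} we also take the reduction to a graph with one vertex, the collapsing of edges at the end of the proof of Theorem~\ref{precise}, and the last step in the proof of Corollary~\ref{factors}. The new ingredient is Proposition~\ref{finite}.

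\medskip

The paper is organized as follows. Section~\ref{sect:prelim} lists the standard facts that we use. Theorem~\ref{vanishing} is proved in Section~\ref{sect:modules}, and Theorems~\ref{precise} and~\ref{main} in Section~\ref{sect:products}. The remaining sections are not needed for Theorem~\ref{main}: Section~\ref{sect:factors} deduces a relative version and Corollary~\ref{factors}, and Section~\ref{sect:further} comments on two open problems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

Throughout, \(k=\mathbb{F}_2\), and a \(G\)-module is a \(k[G]\)-module. The dual \(N^*=\mathrm{Hom}_k(N,k)\) of a left module is a right module, and vice versa. The trivial group counts as cyclic, and groups act on trees without inversions.

Subgroups of LERF groups are LERF, and so are free products of LERF groups \cite{Bu}. If \(G\) is LERF, \(H\leq G\) is finitely generated and \(H_0\leq H\) has finite index, then \(N\cap H\leq H_0\) for some normal subgroup \(N\) of finite index in \(G\). Equivalently, the closure of \(H\) in \(\widehat{G}\) is \(\widehat{H}\) (\cite[Lem. 11.1.4]{Ri}).

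\subsection{Homology and cohomology in degree one}

Let \(G=\langle S\mid R\rangle\) be a finite presentation. For a right \(G\)-module \(M\), the group \(\HH_1(G,M)\) is the homology of the complex
\[M^R\longrightarrow M^S\longrightarrow M\,,\qquad (b_r)\mapsto\Big(\sum_{r} b_r\frac{\partial r}{\partial s}\Big)_{s}\,,\qquad (z_s)\mapsto \sum_s z_s(s-1)\,,\]
where \(\partial r/\partial s\) is the Fox derivative. For a left module \(N\), the group \(\HH^1(G,N)\) consists of the derivations \(G\to N\) modulo the inner ones \(g\mapsto (g-1)a\). It is the homology of the complex \(N\to N^S\to N^R\) given by the same matrices (see \cite{Br}). Dualizing the latter complex gives a natural isomorphism
\begin{equation}\label{duality}
\HH_1(G,N^*)\simeq \HH^1(G,N)^*.
\end{equation}

\subsection{Ends}

If \(H\) is a finitely generated one-ended group, then \(\HH^1(H,k[H])=0\), and the subgroups of finite index in \(H\) are one-ended (see \cite[Sec. IV.6]{DD}). We will use the following classical theorem.

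\begin{teo}[Stallings \cite{St71}, Dunwoody \cite{Du}]\label{access}
A finitely presented group acts on a tree with finitely many orbits of edges, finite edge stabilizers, and finitely generated vertex stabilizers that are finite or one-ended.
\end{teo}

\subsection{Free profinite products}

Let \(P=K\amalg L\) be a free profinite product, and let \(P\) act on the disjoint union \(X=P/K\sqcup P/L\). We call a subgroup of \(P\) \emph{elliptic} if it fixes a point of \(X\), that is, if it is conjugate into \(K\) or \(L\).

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item A non-trivial subgroup of \(P\) fixes at most one point of \(X\). If it fixes \(x\), then so does its normalizer.
\item Finite subgroups of \(P\) are elliptic.
\end{enumerate}
\end{lem}
\begin{proof}
We have \(K\cap gKg^{-1}=1\) for \(g\notin K\), and likewise for \(L\), by \cite[9.1.12]{RZ}. Projecting onto \(K\) shows that \(K\cap gLg^{-1}=1\) for all \(g\). This gives the first assertion of (i), and the second follows from it. Part (ii) is \cite[Cor. 7.1.3(a)]{Ri}.
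\end{proof}

\subsection{The class \texorpdfstring{\(\C\)}{C}}

The class \(\C\) is closed under taking subgroups. Let \(\C_0\) consist of the LERF fundamental groups of finite graphs of finitely generated free groups with cyclic edge groups. These groups are torsion-free, since an element of finite order fixes a vertex of the Bass--Serre tree.

\begin{lem}\label{class}
A finitely generated group \(G\in\C\) is finitely presented. If \(G\) is LERF, then it has a normal subgroup of finite index that belongs to \(\C_0\).
\end{lem}
\begin{proof}
As \(G\) is finitely generated, we may pass to an invariant subtree and assume that the graph of groups is finite. Then \(G\) is generated by the stable letters and by finitely generated subgroups \(G_v'\) of the vertex groups \(G_v\). We may assume that \(G_v'\) contains the incident edge groups, and the normal form theorem then gives \(G'_v=G_v\). So the vertex groups are finitely generated and virtually free, and \(G\) is finitely presented.

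If \(G\) is LERF, choose a normal subgroup \(N\) of finite index such that every \(N\cap G_v\) is free. The action of \(N\) on the tree shows that \(N\in\C_0\).
\end{proof}

\section{From infinite modules to finite modules}\label{sect:modules}

We need one well-known property of finite group algebras.

\begin{lem}\label{extend}
Let \(C\) be a finite group and \(W\) a free \(k[C]\)-module of finite rank. Every isomorphism between two submodules of \(W\) extends to an automorphism of \(W\).
\end{lem}
\begin{proof}
The module \(W\) is injective, so it contains injective hulls \(I\) and \(I'\) of the two submodules, and these are direct summands. The given isomorphism extends to an isomorphism \(I\to I'\). Complements of \(I\) and \(I'\) are isomorphic by the Krull--Schmidt theorem.
\end{proof}

\begin{pro}\label{finite}
Let \(G\in\C_0\), let \(M\) be a right \(G\)-module and let \(A\leq M\) be a finite submodule. Then \(A\) embeds in a finite \(G\)-module \(B\) such that every class in \(\HH_1(G,A)\) that vanishes in \(\HH_1(G,M)\) also vanishes in \(\HH_1(G,B)\).
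\end{pro}
\begin{proof}
We first reduce to a graph with one vertex. Let \(F\) be the free product of the vertex groups, a free group with basis \(x_1,\ldots,x_n\). Let \(u_i,v_i\in F\) be the two images of a generator of the \(i\)-th edge group, and put
\[\Gamma=\langle x_1,\ldots,x_n,t_1,\ldots,t_m\mid u_it_i=t_iv_i\ \ (1\leq i\leq m)\rangle\,,\]
with one stable letter for every edge. Identifying the base points of the vertex spaces in a graph of spaces for \(G\) shows that \(\Gamma\) is the free product of \(G\) and a free group. In particular, \(\Gamma\) is LERF. Regard \(A\) and \(M\) as \(\Gamma\)-modules through the projection onto \(G\). For every \(\Gamma\)-module \(B\), the map \(\HH_1(G,B)\to\HH_1(\Gamma,B)\) is injective by the Mayer--Vietoris sequence. So it suffices to prove the proposition for \(\Gamma\).

\smallskip
\emph{Step 1: the equations.} Taking Fox derivatives of the relations, we see that a cycle \(z=(z_s)\) is a boundary over \(M\) if and only if there are \(b_1,\ldots,b_m\in M\) with
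\begin{align}
b_i(u_i-1)&=z_{t_i} &&(1\leq i\leq m)\,,\label{eq1}\\
\sum_{i=1}^m\Big(b_i\frac{\partial u_i}{\partial x_j}-(b_it_i)\frac{\partial v_i}{\partial x_j}\Big)&=z_{x_j} &&(1\leq j\leq n)\,.\label{eq2}
\end{align}
There are finitely many cycles with coefficients in \(A\). For each one that is a boundary over \(M\), fix a solution, and let \(E_i\) be the subspace spanned by \(A\) and the \(i\)-th entries of these solutions. By \eqref{eq1}, \emph{the finite subspace \(E_i\) is invariant under \(u_i\)}. Hence \(E_it_i\) is invariant under \(v_i\).

Let \(\ell\geq1\) bound the lengths of all \(u_i\) and \(v_i\), and define finite subspaces of \(M\) by
\[E=A+\sum_{i}(E_i+E_it_i)\,,\qquad V=\sum_{w\in F,\ |w|\leq \ell}Ew\,.\]
We will construct a finite \(\Gamma\)-module \(B\) that contains \(V\) as a subspace and in which the following elements are the same as in \(M\):
\begin{enumerate}[(a)]
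\item \(yw\), for \(y\in E\) and \(w\in F\) with \(|w|\leq\ell\);
\item \(yt_i\), for \(y\in E_i\).
\end{enumerate}
This is enough. Indeed, \(A\) with its original action is then a submodule of \(B\). Moreover, a Fox derivative of a word is a linear combination of its prefixes, so the chosen solutions still satisfy \eqref{eq1} and \eqref{eq2} in \(B\).

\smallskip
\emph{Step 2: the action of \(F\).} Multiplication by \(x_j\) in \(M\) restricts to a linear isomorphism \(V\cap Vx_j^{-1}\to Vx_j\cap V\) between two subspaces of \(V\). Extend it to a linear automorphism of \(V\). Since \(F\) is free, these automorphisms make \(V\) an \(F\)-module. If \(y\) and \(yx_j^{\pm1}\) both lie in \(V\), then the new action of \(x_j^{\pm1}\) on \(y\) agrees with the old one. So (a) holds, by induction on \(|w|\).

\smallskip
\emph{Step 3: the stable letters.} As \(\Gamma\) is LERF, it has a finite quotient \(Q\) such that the action of \(F\) on \(V\) factors through the image of \(F\) in \(Q\). A finite module for a finite group embeds in a free module of finite rank. Hence \(V\) is an \(F\)-submodule of a free \(k[Q]\)-module \(W\) of finite rank.

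Now \(W\) is a \(\Gamma\)-module satisfying (a), and it remains to correct the action of the \(t_i\). Write maps on the right. Let \(\tau_i\colon W\to W\) be the action of \(t_i\) on \(W\), and let \(\varphi_i\colon E_i\to V\leq W\) be given by the action of \(t_i\) on \(M\). For \(y\in E_i\), the relation \(u_it_i=t_iv_i\) and (a) give the following equalities in \(W\):
\[(yu_i)\tau_i=(y\tau_i)v_i\,,\qquad (yu_i)\varphi_i=(y\varphi_i)v_i\,.\]
Thus \(y\tau_i\mapsto y\varphi_i\) is an isomorphism between the \(\langle v_i\rangle\)-submodules \(E_i\tau_i\) and \(E_i\varphi_i\) of \(W\). The module \(W\) is free over the group algebra of the image of \(\langle v_i\rangle\) in \(Q\). By Lemma~\ref{extend}, this isomorphism extends to a linear automorphism \(\alpha_i\) of \(W\) that commutes with \(v_i\).

Let \(B\) be the \(F\)-module \(W\), with \(t_i\) acting as \(\tau_i\alpha_i\). Since
\[u_i\tau_i\alpha_i=\tau_iv_i\alpha_i=\tau_i\alpha_iv_i\,,\]
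this is a \(\Gamma\)-module. It satisfies (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
Write the left module \(A\) as a quotient of a free \(k[H]\)-module \(N\) of finite rank, so that \(A^*\leq N^*\). As \(H\) is one-ended, \(\HH^1(H,N)=0\), and so \(\HH_1(H,N^*)=0\) by \eqref{duality}. Proposition~\ref{finite} embeds \(A^*\) in a finite module, which we write as \(B^*\), in such a way that \(\HH_1(H,A^*)\to\HH_1(H,B^*)\) is zero. By \eqref{duality} again, the dual surjection \(B\to A\) induces the zero map on \(\HH^1\).
\end{proof}

\section{Detecting free products}\label{sect:products}

In this section \(P=K\amalg L\) and \(X=P/K\sqcup P/L\). For an open normal subgroup \(U\) of \(P\), put \(X_U=P/UK\sqcup P/UL\), so that \(X=\varprojlim X_U\).

\begin{pro}\label{oneended}
If \(H\in\C_0\) is one-ended and \(\widehat{H}\) is a closed subgroup of \(P\), then \(H\) is elliptic.
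\end{pro}
\begin{proof}
Apply the universal property of \(P\) to the finite group \(k[P/U]\rtimes P/U\). It gives a unique continuous derivation \(d_U\colon P\to k[P/U]\) with
\[d_U(g)=0\quad(g\in K)\,,\qquad d_U(g)=gU-U\quad(g\in L)\,.\]
By uniqueness, the projection \(k[P/U']\to k[P/U]\) takes \(d_{U'}\) to \(d_U\) whenever \(U'\leq U\).

\smallskip
\emph{Step 1: \(d_U\) is inner on \(H\).} Let \(B\to k[P/U]\) be the surjection of finite \(H\)-modules given by Theorem~\ref{vanishing}. Since \(\widehat{H}\leq P\), there is an open normal subgroup \(U'\leq U\) of \(P\) such that \(H\cap U'\) acts trivially on \(B\). The module \(k[P/U']\) is free over \(k[H/(H\cap U')]\), so its projection onto \(k[P/U]\) factors through \(B\) as a map of \(H\)-modules. Therefore the class of \(d_U|_H\) comes from \(\HH^1(H,B)\), and it is zero.

\smallskip
\emph{Step 2: \(H\) has an orbit of odd size in \(X_U\).} Define a map of \(P\)-modules \(\beta\colon k[P/U]\to k[X_U]\) by \(gU\mapsto gUK-gUL\), and let \(o\in X_U\) be the coset \(UK\). The continuous derivations \(\beta\circ d_U\) and \(g\mapsto(g-1)o\) agree on \(K\) and on \(L\), and hence on \(P\). By Step 1, there is \(a\in k[P/U]\) with \(d_U(h)=(h-1)a\) for all \(h\in H\). It follows that \(o-\beta(a)\) is \(H\)-invariant. Its coefficients add up to \(1\), so its support is a union of \(H\)-orbits and has odd size. One of these orbits has odd size.

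\smallskip
\emph{Step 3: \(H\) fixes a point of \(X\).} The points of \(X_U\) whose \(H\)-orbit has odd size form an inverse system of non-empty finite sets. So there is \(x=(x_U)\in X\) such that every orbit \(\Omega_U=Hx_U\) has odd size.

Let \(1\neq h\in H\). As \(H\) is torsion-free and LERF, the closure of \(\langle h\rangle\) is \(\widehat{\bbz}\), and its Sylow \(2\)-subgroup \(S\) is non-trivial. The pro-\(2\) group \(S\) fixes a point in each \(\Omega_U\), and hence a point of \(\varprojlim\Omega_U\subseteq X\). Since \(h\) centralizes \(S\), it fixes the same point by Lemma~\ref{basic}(i).

Thus every element of \(H\) has a fixed point in \(\Omega_U\). In a transitive permutation group on a finite set, the average number of fixed points is \(1\). So the identity has just one fixed point, which means that \(|\Omega_U|=1\). This holds for every \(U\), so \(H\) fixes \(x\).
\end{proof}

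\begin{proof}[Proof of Theorem~\ref{precise}]
By Lemma~\ref{class}, \(G\) is finitely presented. Let \(T\) be the \(G\)-tree of Theorem~\ref{access}. We claim that every vertex stabilizer \(H\) is elliptic. If \(H\) is finite, this is Lemma~\ref{basic}(ii). If \(H\) is one-ended, Lemma~\ref{class} gives a normal subgroup \(H_0\in\C_0\) of finite index in \(H\). This subgroup is one-ended, and \(\widehat{H_0}\leq\widehat{G}\leq P\) because \(G\) is LERF. So \(H_0\) is elliptic by Proposition~\ref{oneended}, and \(H\) is elliptic by Lemma~\ref{basic}(i).

Remove from \(T\) the edges with trivial stabilizer, and let \(T'\) be a component of what remains. If \(T'\) is a single vertex, its stabilizer is elliptic by the claim. Otherwise, the stabilizer of each vertex of \(T'\) is non-trivial and fixes exactly one point of \(X\). Adjacent vertices of \(T'\) give the same point, since their stabilizers intersect non-trivially. The stabilizer of \(T'\) permutes the vertices of \(T'\), so it fixes this common point.

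Collapsing each such component to a point, we obtain a \(G\)-tree with finitely many orbits of edges, trivial edge stabilizers and elliptic vertex stabilizers. Bass--Serre theory gives the required decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{precise} with \(P=\widehat{G}\). If \(G\) is not a non-trivial free product, then \(G\) is elliptic or cyclic. In the first case \(P\) fixes a point of \(X\), because \(G\) is dense. In the second case \(P\) normalizes \(K\neq1\), and it fixes a point of \(X\) by Lemma~\ref{basic}(i). Hence \(P=K\) or \(P=L\), and the other factor is trivial. This is a contradiction.
\end{proof}

\begin{rem*}
Suppose that \(G\in\C\) is finitely generated and LERF and that \(\widehat{G}\) is a free profinite group. Then \(\widehat{G}\) embeds in \(\widehat{\bbz}\amalg\widehat{\bbz}\), so each \(\widehat{G_i}\) in Theorem~\ref{precise} embeds in \(\widehat{\bbz}\). Hence each \(G_i\) is trivial or infinite cyclic, and \(G\) is free. For LERF groups, this proves the result of Wilton and Morales quoted in the introduction without using surface subgroups.
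\end{rem*}

\section{Detecting free factors}\label{sect:factors}

The relative statement \cite[Thm. 5.1]{JSZ} also follows from Theorem~\ref{precise}. For this deduction only, we use a theorem of Wise \cite[Thm. 5.1]{Wis}: a finitely generated torsion-free group in \(\C\) is LERF if and only if it contains no elements \(g\neq1\) and \(h\) with \(hg^nh^{-1}=g^m\) and \(|n|\neq|m|\).

\begin{teo}\label{relative}
In Theorem~\ref{precise}, assume that \(P=\widehat{G}\). Let \(C_1,\ldots,C_q\) be finitely generated elliptic subgroups of \(G\), each conjugate into a vertex group. Then the decomposition can be chosen so that every non-trivial \(C_j\) is conjugate in \(G\) into some \(G_i\).
\end{teo}
\begin{proof}
Choose a finite generating set \(S_j\) of \(C_j\). Let \(c_1,\ldots,c_p\) be the elements of infinite order in the sets \(S_j\cup S_jS_j\), and put
\[G'=\langle G,s_1,\ldots,s_p\mid s_ac_a=c_as_a\ \ (1\leq a\leq p)\rangle\,.\]
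Then \(G'\in\C\). Let \(\rho\colon G'\to G\) be the retraction that kills every \(s_a\).

We check that \(G'\) is LERF. Let \(G_0\in\C_0\) have finite index in \(G\). The group \(\rho^{-1}(G_0)\) is torsion-free, because elements of finite order in \(G'\) are conjugate into \(G\). Suppose that \(hg^nh^{-1}=g^m\) in this group, with \(g\neq1\) and \(|n|\neq|m|\). Then \(g\) has translation length zero on the tree of the HNN extension \(G'\) of \(G\). So \(g\) is conjugate into \(G\), and \(\rho(g)\neq1\). Applying \(\rho\) gives a relation in \(G_0\) that Wise's theorem forbids. By the same theorem \(\rho^{-1}(G_0)\) is LERF, and so is its finite-index overgroup \(G'\) (\cite[Lem. 1.1]{Sc}).

Write \(c_a=g_ac_a'g_a^{-1}\) with \(g_a\in P\) and \(c'_a\in K\cup L\), and put \(s_a'=g_a^{-1}s_ag_a\in\widehat{G'}\). The profinite group \(\widehat{G'}\) is obtained from \(K\amalg L\) by adjoining the generators \(s_a'\) and the relations \(s'_ac'_a=c'_as'_a\). Hence \(\widehat{G'}=K'\amalg L'\), where \(K'\) is topologically generated by \(K\) and the \(s_a'\) with \(c_a'\in K\), and \(L'\) is defined similarly. The completion of \(\rho\) maps \(K'\) to \(K\) and \(L'\) to \(L\).

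By Theorem~\ref{precise}, \(G'\) acts on a tree with trivial edge stabilizers and with vertex stabilizers conjugate into \(K'\) or \(L'\). Each \(\langle c_a,s_a\rangle\simeq\bbz^2\) fixes a vertex, and so does each element of finite order. Thus every element of \(S_j\cup S_jS_j\) fixes a vertex, and \(C_j\) fixes a vertex by Serre's lemma \cite[I.6.5]{Se}. Now restrict the action to \(G\). Applying the completion of \(\rho\) shows that the vertex stabilizers in \(G\) are conjugate in \(P\) into \(K\) or \(L\). This action gives the required decomposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{factors}]
We may assume that \(H\neq1\). Write \(\widehat{G}=\overline{H}\amalg L\). Then \(H\) lies in an elliptic free factor \(D\) of \(G\). If \(H\) has at most one end, this follows from Theorem~\ref{precise} and the Kurosh subgroup theorem, and otherwise it follows from Theorem~\ref{relative}. By Lemma~\ref{basic}(i), \(D\leq\overline{H}\). Since \(G\) is LERF, \(G\cap\overline{H}=H\), and so \(D=H\).
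\end{proof}

\section{Further directions}\label{sect:further}

We do not settle the two problems on free products left open in \cite{JSZ}. The first is whether residual finiteness can replace the LERF condition in Theorem~\ref{main}. Our proof uses this condition to find the quotient \(Q\) in Proposition~\ref{finite}, among other places. The second is the conjecture that the completion of a one-ended limit group is not a non-trivial free profinite product. The proof of Proposition~\ref{oneended} uses only that \(H\) is torsion-free, is LERF and satisfies the conclusion of Theorem~\ref{vanishing}. Limit groups are torsion-free and LERF \cite{Wil08}, so the conjecture would follow from Proposition~\ref{finite} for limit groups.

\end{document}
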